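\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Princ}{\mathbf{Princ}}
\newcommand{\Min}{\mathbf{Min}}
\newcommand{\Least}{\mathbf{Least}}

\begin{document}

\title[Principal and Minimal Numberings]{Principal and Minimal Numberings\\ of Computable Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of characterizing the computable families of
c.e.\ sets that have a principal numbering, and those that have a
minimal numbering. We prove that both properties are
$\Sigma^0_6$-complete, so that neither has a characterization of lower
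arithmetical complexity than its definition. For least numberings, in
contrast, we give a criterion which is the conjunction of a
$\Sigma^0_5$ condition and a $\Pi^0_5$ condition.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The theory of numberings began with two facts about the family of all
computably enumerable sets. Its standard listing is the strongest
effective listing there is, since every other one can be translated
into it. This property was isolated by Uspensky and by Rogers (see
\cite{Sh20} and \cite{R58}). At the opposite extreme, Friedberg
\cite{F58} listed the same family without repetitions, and such a
listing can be translated into any listing that can be translated into
it. Both phenomena make sense for arbitrary families.

\begin{definition}
\label{defn:main}
A \emph{numbering} of a family $\A$ of c.e.\ sets is a map $\nu$ from
$\omega$ onto $\A$. It is \emph{computable} if
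$\{\langle i,x\rangle : x\in\nu(i)\}$ is c.e., and $\A$ is a
\emph{computable family} if it has a computable numbering. We write
$\nu\leq\eta$, and say that $\nu$ is \emph{reducible} to $\eta$, if
$\nu=\eta\circ f$ for some total computable $f$.

A computable numbering $\nu$ of $\A$ is \emph{principal} if
$\eta\leq\nu$ for every computable numbering $\eta$ of $\A$, and is
\emph{least} if $\nu\leq\eta$ for every such $\eta$. It is
\emph{minimal} if $\nu\leq\eta$ for every such $\eta$ that satisfies
$\eta\leq\nu$.
\end{definition}

The computable numberings of $\A$, taken up to mutual reducibility,
form its \emph{Rogers semilattice}, and Definition \ref{defn:main}
describes the greatest, least, and minimal elements of that
semilattice. Ershov's accounts \cite{E77} and \cite{E99} are the
standard references, and Badaev and Goncharov survey the problems of
the subject in \cite{BG00}.

A computable family need not have a numbering of any of these three
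kinds, and the problem of describing the families that do goes back to
the 1960's. Lachlan showed in \cite{L64} that a family with a
principal numbering contains the union of each uniformly c.e.\
increasing sequence of its members. In the other direction, a
principal numbering exists whenever $\A$ is a \emph{weak retract} of
the family of all c.e.\ sets, or $wn$-subobject in the terminology of
\cite{E77}. This means that some partial computable $g$ has
$W_{g(k)}\in\A$ whenever $g(k)$ is defined, and is defined with
$W_{g(k)}=W_k$ whenever $W_k\in\A$. Minimal numberings behave
similarly. Every \emph{positive} numbering, that is, every $\nu$ for
which the relation $\nu(i)=\nu(j)$ is c.e., is minimal, while V'yugin
\cite{V73} constructed a computable family with no minimal numbering.
Badaev \cite{B92} studied criteria for a given numbering to be minimal.
For the existence of a principal or a minimal numbering, however, we
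know of no necessary and sufficient condition that is simpler than
Definition \ref{defn:main}.

Index sets make it possible to ask precisely whether there is such a
condition. The closest earlier result is due to Wehner \cite{W94}, who
proved that having a computable numbering without repetitions is
$\Sigma^0_5$-complete. Characterization problems for computable
categoricity have been treated in the same way. That property is
$\Pi^1_1$-complete in general \cite{DKLLMT15}, and is
$\Pi^0_4$-complete both for algebraic fields \cite{HKMS15} and for
torsion abelian groups \cite{MN18}.

This paper settles the question for principal and for minimal
numberings. When they are written out, both properties are
$\Sigma^0_6$, and we prove that both are $\Sigma^0_6$-complete (see
Theorems \ref{thm:princ} and \ref{thm:min}). Thus no criterion can
remove even one quantifier from either definition. The definition of
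having a least numbering is also $\Sigma^0_6$, but that one can be
improved: Theorem \ref{thm:least} gives an equivalent condition which
is a difference of two $\Sigma^0_5$ conditions. We do not determine
whether this last bound is exact.

Our constructions identify the sets in an arbitrary numbering by means
of temporary markers, and wait for that numbering to respond before a
marker is shared with other sets. This device is due to Selivanov
\cite{S76} and Goncharov \cite{G80}. In Section \ref{sec:min} we use it
in the form with two overlapping markers, as it appears for fields in
\cite{HKMS15}. For principal numberings we use a different mechanism,
in which the family pursues the opposing sets by merging its own
members.

\section{Basic Results on Computable Numberings}
\label{sec:basic}

Our notation for c.e.\ sets and trees of strategies follows
\cite{So87}. Set $\eta_e(j)=\{x:\langle j,x\rangle\in W_e\}$, so that
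$\eta_0,\eta_1,\ldots$ lists all computable numberings, and let $\A_e$
be the range of $\eta_e$. We fix an injective computable function
$k(e,j)$ with $W_{k(e,j)}=\eta_e(j)$, and we take $W_{k(e,j),s}$ as the
approximation $\eta_{e,s}(j)$ at stage $s$. Let $\Princ$, $\Min$, and
$\Least$ be the sets of those $e$ for which $\A_e$ has a principal, a
minimal, and a least numbering, respectively.

\begin{lemma}
\label{lemma:sub}
If $\pi$ is a principal numbering of $\A$, then every computable
numbering $\nu$ of a subfamily of $\A$ is reducible to $\pi$.
\end{lemma}
\begin{proof}
Listing $\nu$ on the even numbers and $\pi$ on the odd numbers gives a
computable numbering of $\A$, which must be reducible to $\pi$.
\end{proof}

\begin{proposition}
\label{prop:upper}
The sets $\Princ$ and $\Min$ are $\Sigma^0_6$.
\end{proposition}
\begin{proof}
Equality of c.e.\ sets is $\Pi^0_2$. Hence $\eta_i\leq\eta_j$ is
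$\Sigma^0_3$, and $\A_i=\A_j$ is $\Pi^0_4$. Now $e\in\Princ$ if and
only if
$$\exists i\,\bigl[\A_i=\A_e\ \&\ \forall j\,
(\A_j=\A_e\implies\eta_j\leq\eta_i)\bigr],$$
and $e\in\Min$ if and only if
$$\exists i\,\bigl[\A_i=\A_e\ \&\ \forall j\,
((\A_j=\A_e\ \&\ \eta_j\leq\eta_i)\implies\eta_i\leq\eta_j)\bigr].$$
In both cases the formula in brackets is $\Pi^0_5$.
\end{proof}

For the lower bounds we need a normal form. Its first ingredient is
the theorem of Kreisel, Shoenfield, and Wang \cite{KSW60} on the
quantifier ``there exist infinitely many,'' whose short proof we
include.

\begin{lemma}
\label{lemma:normal}
For every $\Sigma^0_6$ set $S$ there are uniformly c.e.\ sets
$V_{n,a,b,c}$ with the following properties. Let $c_n(a,b)$ be the
least $c$ for which $V_{n,a,b,c}$ is infinite, or $\infty$ if there is
none, and call $a$ \emph{full} (for $n$) if $c_n(a,b)<\infty$ for all
$b$.
\begin{enumerate}
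\item We have $n\in S$ if and only if only finitely many $a$ are full.
\item If $a$ is not full, then $c_n(a,b)=\infty$ for all but finitely
many $b$.
\item No total computable $g$ satisfies $c_n(a,b)\leq g(b)$ for all
$b$, whatever the choice of $n$ and $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=\emptyset^{(4)}=\{x:\exists y\,P(x,y)\}$, with $P$ a $\Pi^0_3$
relation. Since $S$ is $\Sigma^0_2$ relative to $Z$, there is a
computable $h$ such that $n\in S$ if and only if $W^Z_{h(n)}$ is
finite. Let $R(n,a)$ say that $a$ is the canonical code of a halting
computation of the oracle machine $h(n)$ on some input, together with a
number $y_x$ for each query $x$ that received a positive answer, such
that each $y_x$ is the least $y$ with $P(x,y)$ and no query with a
negative answer lies in $Z$. Then $R$ is $\Pi^0_4$, and the numbers $a$
with $R(n,a)$ correspond bijectively to the elements of $W^Z_{h(n)}$.

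Write $R(n,a)$ as $\forall b\,R'(n,a,b)$, where $R'$ is $\Sigma^0_3$.
After replacing $R'(n,a,b)$ by $(\forall b'\leq b)R'(n,a,b')$, we may
assume that $R'(n,a,b+1)$ implies $R'(n,a,b)$. Choose uniformly c.e.\
sets $U_{n,a,b,c}$ such that $R'(n,a,b)$ holds if and only if some
$U_{n,a,b,c}$ is infinite. Finally, let $V_{n,a,b,c}$ enumerate
$\bigcup_{c'\leq c}U_{n,a,b,c'}$, stopping forever if $\varphi_b(b)$
converges to a value $\geq c$. Then $c_n(a,b)<\infty$ if and only if
$R'(n,a,b)$ holds, which gives (1) and (2). If $g=\varphi_b$ is total,
then $c_n(a,b)>g(b)$, which gives (3).
\end{proof}

\section{Least Numberings}
\label{sec:least}

The sixth quantifier in Proposition \ref{prop:upper} comes from the
$\Pi^0_4$ hypothesis that a competing numbering has the correct range.
For least numberings, this hypothesis can be traded for a $\Pi^0_2$
hypothesis.

\begin{definition}
A computable numbering $\eta$ of a subfamily of $\A$ is \emph{dense}
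in $\A$ if every finite subset of a member of $\A$ is contained in some
$\eta(j)$. For computable numberings $\nu$ and $\eta$, we write
$\nu\leq^*\eta$ if, for some $d$, the numbering $\nu$ is reducible to
the numbering
$$\nu(0),\ \ldots,\ \nu(d-1),\ \eta(0),\ \eta(1),\ \ldots.$$
\end{definition}

\begin{lemma}
\label{lemma:dense}
If $\nu$ is a least numbering of $\A$ and $\eta$ is dense in $\A$, then
$\nu\leq^*\eta$.
\end{lemma}
\begin{proof}
We build a computable numbering $\rho$, whose index we may use by the
Recursion Theorem. Fix uniformly c.e.\ sets $U_d$ such that $U_d$ is
infinite if and only if $\varphi_d$ is total and
$\nu=\rho\circ\varphi_d$. We enumerate them so that at most one gains
an element at any stage.

To \emph{start a copy for $i$} is to take the least unused $x$ and
begin enumerating $\nu(i)$ into $\rho(x)$. At stage $s$ we start a
copy for $s$. If $U_d$ gains an element at this stage, then for every
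$i$ with $d\leq i\leq s$ we \emph{retire} the current copy $x$ for $i$
and start another. To retire $x$, we find a $j$ such that $\eta(j)$
contains the finite set enumerated into $\rho(x)$ so far, and from then
on we enumerate $\eta(j)$ into $\rho(x)$ in place of $\nu(i)$. Such a
$j$ exists by density. Thus every $\rho(x)$ lies in $\A$.

If every $U_d$ were finite, then each $i$ would have a copy that is
never retired. This would make $\rho$ a numbering of $\A$, so
$\nu\leq\rho$, and some $U_d$ would be infinite after all. So let $d$
be least with $U_d$ infinite. Then $\nu\leq\rho$. Every copy $x$ for
an $i\geq d$ is eventually retired, at which point we learn an
$\eta$-index of $\rho(x)$. There are only finitely many copies for
numbers $i<d$, and each of them equals $\nu(i)$ or some $\eta(j)$.
Hence $\nu\leq^*\eta$.
\end{proof}

\begin{theorem}
\label{thm:least}
Let $\mu$ be a computable numbering of $\A$. Then $\A$ has a least
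numbering if and only if both of the following hold.
\begin{enumerate}
\item There is a computable numbering $\nu$ of $\A$ such that
$\nu\leq^*\rho$ for every dense $\rho\leq\mu$.
\item For every computable numbering $\eta$ of $\A$, there is a dense
$\rho\leq\mu$ with $\rho\leq\eta$.
\end{enumerate}
Consequently $\Least$ is the intersection of a $\Sigma^0_5$ set and a
$\Pi^0_5$ set.
\end{theorem}
\begin{proof}
A least numbering serves as $\nu$ in (1), by Lemma \ref{lemma:dense},
and as $\rho$ in (2). Conversely, take $\nu$ from (1), and let $\eta$
be any computable numbering of $\A$. With $\rho$ from (2) we have
$\nu\leq^*\rho\leq\eta$. The finitely many additional sets allowed by
$\leq^*$ all have $\eta$-indices, so $\nu\leq\eta$.

Numberings $\rho\leq\mu$ have the form $\mu\circ\varphi_d$, and the
statement that $\varphi_d$ is total and $\mu\circ\varphi_d$ is dense is
$\Pi^0_2$. Since $\leq$ and $\leq^*$ are $\Sigma^0_3$, and having range
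$\A$ is $\Pi^0_4$, condition (1) is $\Sigma^0_5$ and condition (2) is
$\Pi^0_5$.
\end{proof}

\section{The Tree of Strategies}
\label{sec:tree}

The two hardness proofs share a framework, which we now describe. Fix
a $\Sigma^0_6$ set $S$ and the sets of Lemma \ref{lemma:normal}.
Uniformly in $n$, each construction will build a computable family
$\A$. We omit $n$ from the notation, writing $V_{a,b,c}$ and $c(a,b)$.

The family is divided into \emph{blocks}. The $d$-th block to be opened
has the \emph{tag} $2d$. A block has a list of \emph{members}, which
are c.e.\ sets under construction, and different members may turn out
to be equal as sets. The family $\A$ consists of all members of all
blocks. Listing the members in the order of their creation gives a
computable numbering of $\A$, uniformly in $n$.

Odd numbers serve as \emph{markers}. They are issued in increasing
order, each one only once and for a single block. A marker is
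\emph{live} from the moment it is issued until it is \emph{released}.
It is \emph{permanent} if it is never released. The \emph{core} $X$ of
a block consists of its tag and its released markers. At every moment,
each member of the block consists of the current core together with
some live markers of that block. In particular, from any enumeration of
a set in $\A$ we can find the block to which it belongs. Notice that
the core need not itself belong to $\A$.

Each construction will have an operation on blocks, called a
\emph{$c$-sweep}, for each $c\in\omega$. These operations are scheduled
on the tree $\{\infty,\fin\}^{<\omega}$, with $\infty$ to the left of
$\fin$. At stage $s$ we visit one node of each length $\leq s$,
beginning with the root. A visited node $\alpha$, of length $a$, acts
as follows.

\begin{enumerate}
\item It opens a new block, of which it is the \emph{owner}. The blocks
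opened by $\alpha$ since it was last initialized are its \emph{current}
blocks, and are numbered $b=0,1,\ldots$ in order of opening.
\item For each current block $b$, it looks for the least $c\leq s$ such
that $|V_{a,b,c,s}|$ exceeds the number of $c$-sweeps which that block
has received. If there is such a $c$, it applies one $c$-sweep to the
block.
\item If $a<s$, it runs a \emph{test}, to be specified later, on the
numbering $\eta_a$. If the test is passed, we initialize all nodes
extending $\alpha^\frown\fin$ and visit $\alpha^\frown\infty$.
Otherwise we visit $\alpha^\frown\fin$.
\end{enumerate}

A block is \emph{subject to} a node $\gamma$ if its owner extends or
equals $\gamma^\frown\infty$, whether or not the block is still
current. The test at $\gamma$ will concern only the blocks subject to
$\gamma$. Such blocks are opened and swept only at stages at which
$\gamma$ has just passed its test. We write $\ell_\gamma$ for the
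number of times that $\gamma$ has passed its test so far.

The \emph{true nodes} are those on the leftmost path visited infinitely
often. A \emph{lasting} block is one opened by a true node after the
last initialization of that node, and a lasting block is \emph{special}
if the length of its owner is full. The \emph{threshold} of a block is
the least $c$ for which it receives infinitely many $c$-sweeps, or
$\infty$ if there is none.

\begin{lemma}
\label{lemma:tree}
\begin{enumerate}
\item The $b$-th lasting block of the true node of length $a$ has
threshold $c(a,b)$. Blocks that are not lasting have threshold
$\infty$.
\item If $n\in S$, then the set of special blocks is computable.
\item If $\gamma^\frown\infty$ is a true node, then only finitely many
blocks of finite threshold are neither special nor subject to $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lasting block in (1) receives at most $|V_{a,b,c}|$ many
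$c$-sweeps. If $c(a,b)$ is finite, then the sweeps with $c<c(a,b)$
eventually cease, and after that the block receives infinitely many
$c(a,b)$-sweeps. A block that is not lasting is swept only finitely
often, since its owner is either visited only finitely often or else
initialized after opening it.

If $n\in S$, then only finitely many true nodes have full length. These
nodes and the stages of their last initializations determine the
special blocks, which proves (2). A block as in (3) is a lasting block
of some $\alpha\subseteq\gamma$ whose length is not full. By Lemma
\ref{lemma:normal}(2), each such $\alpha$ has only finitely many lasting
blocks of finite threshold.
\end{proof}

\section{Complexity of Principal Numberings}
\label{sec:princ}

\begin{theorem}
\label{thm:princ}
The set $\Princ$ is $\Sigma^0_6$-complete.
\end{theorem}

The idea is that each block will have a member $F_k$ which tries to
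equal $W_k$, in case $W_k$ belongs to that block. The attempt can fail
only when $W_k$ is the core, and the core lies in $\A$ exactly when the
threshold is finite. For a true node of full length, the cores of its
lasting blocks form a computable sequence in $\A$, which a principal
numbering must absorb. The test will prevent any single numbering from
absorbing these sequences for infinitely many nodes. On the other hand,
finitely many of them can be accommodated by adding further indices.

\begin{proof}[Proof of Theorem \ref{thm:princ}]
By Proposition \ref{prop:upper}, it is enough to build $\A$ so that it
has a principal numbering if and only if $n\in S$.

The members of each block are called $F_0,F_1,\ldots$. The members
created so far are partitioned into \emph{clusters}. Each cluster holds
a nonempty finite set of live markers, and each live marker of the
block is held by exactly one cluster. A member consists of the core
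together with the markers held by its cluster. At any moment, each
member is either \emph{free} or \emph{bound} to one of those markers.

A $c$-sweep \emph{dissolves} every cluster of the block that contains
no $F_i$ with $i<c$. The markers held by such a cluster are released.
Each of its members becomes free and forms a cluster by itself, holding
one newly issued marker.

At the end of every stage we do the following in every block opened so
far, current or not. First we create the next member $F_i$. It is free,
and forms a cluster by itself with one new marker. Then we consider the
existing members $F_k$ in turn. If $F_k$ is free and $W_{k,s}$ contains
a live marker of the block, we bind $F_k$ to the least such marker $m$,
and merge the cluster of $F_k$ with the cluster holding $m$. The merged
cluster holds the markers of both. (The two clusters may already be
the same.)

A node $\gamma$ of length $e$ passes its test at stage $s$ if, for every
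$j\leq\ell_\gamma$ and every block subject to $\gamma$ whose tag lies in
$\eta_{e,s}(j)$, the member $F_{k(e,j)}$ of that block exists and is
bound. This completes the construction.

No operation removes an element from a member, so the members are
uniformly c.e. A bound member stays bound to the same marker until its
cluster is dissolved. Moreover,
\begin{equation}
\tag{$*$}
\text{no cluster ever contains more than one free member.}
\end{equation}
Indeed, clusters begin as singletons, and whenever two clusters merge,
the free member of one of them becomes bound.

Call a member \emph{stable} if its cluster is dissolved only finitely
often. An unstable member equals the core $X$, since each marker it
acquires is later released. A stable member contains a permanent
marker, and so differs from $X$. Two members containing the same
permanent marker eventually lie in the same cluster forever, and hence
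are equal. Call a member \emph{stuck} if it is stable and is free from
some stage on.

\begin{lemma}
\label{lemma:follow}
Fix a block, with core $X$ and threshold $\theta$.
\begin{enumerate}
\item If $k<\theta$, then $F_k$ is stable. In particular, if
$\theta=\infty$, then $X\notin\A$.
\item If $\theta<\infty$, then at most $\theta$ members are stuck, and
$X\in\A$.
\item Suppose that $W_k$ equals a member of the block. If $W_k\neq X$,
then $F_k=W_k$, and $F_k$ is bound from some stage on. If $W_k=X$ and
$F_k$ is not stuck, then again $F_k=W_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only $c$-sweeps with $c\leq k$ can dissolve the cluster of $F_k$, which
proves (1).

For (2), consider a stable member. After its last dissolution, its
cluster survives a $\theta$-sweep, and so contains some $F_i$ with
$i<\theta$. The two members then stay together forever. By $(*)$, at
most one stuck member can be associated in this way with each
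$i<\theta$. Now choose $k$ with $W_k=\emptyset$ such that $F_k$ is not
stuck. This $F_k$ is always free, so it is unstable, and $X=F_k\in\A$.

For (3), suppose first that $W_k\neq X$, and let $m$ be the least
permanent marker in $W_k$. Choose a stage by which $F_k$ exists, $m$
has been issued and has appeared in $W_k$, and all smaller markers in
$W_k$ have been released. At the end of every later stage $F_k$ is
bound, and any new binding of $F_k$ is to $m$. So either $F_k$ becomes
bound to $m$, or it keeps an earlier binding forever. In both cases it
is eventually bound to a permanent marker lying in $W_k$. Since $W_k$
equals a member, it follows that $F_k=W_k$.

Now suppose that $W_k=X$. Every marker to which $F_k$ is ever bound
lies in $W_k$, and is therefore released. Hence, if $F_k$ is stable,
it is stuck. If it is unstable, then $F_k=X$.
\end{proof}

\begin{lemma}
\label{lemma:testP}
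Let $\eta_e$ be a numbering of $\A$, and let $\gamma$ be the true node
of length $e$. Then $\gamma^\frown\infty$ is a true node. If
$\eta_e(j)$ belongs to a block subject to $\gamma$, then it equals the
member $F_{k(e,j)}$ of that block.
\end{lemma}
\begin{proof}
Suppose that $\gamma$ passes its test only finitely often. Then
$\ell_\gamma$ has a final value, only finitely many blocks are subject
to $\gamma$, and all of them have threshold $\infty$. If the tag of one
of these blocks lies in $\eta_e(j)$, then $\eta_e(j)$ equals a member of
that block and differs from its core. By Lemma \ref{lemma:follow}(3),
$F_{k(e,j)}$ is bound from some stage on. Only finitely many $j$ and
finitely many blocks are involved, so the test is passed again, a
contradiction.

Thus $\gamma^\frown\infty$ is true, and $\ell_\gamma\to\infty$. If
$\eta_e(j)$ belongs to a block subject to $\gamma$, then $F_{k(e,j)}$ is
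bound at every sufficiently late passing of the test. It is therefore
not stuck, and Lemma \ref{lemma:follow}(3) applies.
\end{proof}

Suppose first that $n\notin S$, and that $\eta_e$ is a principal
numbering of $\A$. Choose a full $a>e$, and let $X_b$ be the core of
the $b$-th lasting block of the true node of length $a$. These blocks
have finite thresholds, so $b\mapsto X_b$ is a computable numbering of a
subfamily of $\A$. By Lemma \ref{lemma:sub}, there is a computable $f$
with $X_b=\eta_e(f(b))$ for all $b$. Each of these blocks is subject to
the true node of length $e$. So, by Lemma \ref{lemma:testP}, the member
$F_{k(e,f(b))}$ of the $b$-th block equals its core, and is unstable.
Lemma \ref{lemma:follow}(1) now yields
$$c(a,b)\leq k(e,f(b))\quad\text{for all }b,$$
contrary to Lemma \ref{lemma:normal}(3).

Now suppose that $n\in S$. For each special block and each $k$, define
a further c.e.\ set $R_k$. It consists of the core $X$ of the block,
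together with everything that lies in $F_k$ at some moment when $F_k$ is
bound. We claim that $R_k\in\A$, and that $R_k=W_k$ whenever $W_k$
equals a member of the block.

If $F_k$ is bound at arbitrarily late moments, then $R_k=F_k$ and $F_k$
is not stuck, so the claim follows from Lemma \ref{lemma:follow}(3).
Otherwise $F_k$ is eventually always free. A bound member becomes free
only by dissolution, so every marker that $F_k$ contained while bound
has been released, and $R_k=X$. This set lies in $\A$, because the
threshold is finite. If $W_k$ equals a member, then $W_k=X$, since
otherwise $F_k$ would be bound from some stage on. This proves the
claim.

Let $\pi$ list all members of all blocks, and all the sets $R_k$ for all
special blocks. By Lemma \ref{lemma:tree}(2) and the claim, $\pi$ is a
computable numbering of $\A$. To see that it is principal, let $\eta_e$
be any computable numbering of $\A$, and let $\gamma$ be the true node
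of length $e$. Given $j$, find the block to which $\eta_e(j)$ belongs.
If that block is special, output the $\pi$-index of its set
$R_{k(e,j)}$. If not, output the $\pi$-index of its member
$F_{k(e,j)}$.

For special blocks the output is correct by the claim. For any other
block it is correct if the threshold is $\infty$, by parts (1) and (3)
of Lemma \ref{lemma:follow}, and also if the block is subject to
$\gamma$, by Lemma \ref{lemma:testP}. Lemma \ref{lemma:tree}(3) leaves
only finitely many blocks, all of finite threshold. In those blocks an
error requires $F_{k(e,j)}$ to be stuck. Since $k$ is injective, Lemma
\ref{lemma:follow}(2) shows that this happens for only finitely many
$j$. Correcting those values, we obtain $\eta_e\leq\pi$. This completes
the proof of Theorem \ref{thm:princ}.
\end{proof}

\section{Complexity of Minimal Numberings}
\label{sec:min}

\begin{theorem}
\label{thm:min}
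The set $\Min$ is $\Sigma^0_6$-complete.
\end{theorem}

Here each block will have members $Y,B_0,B_1,\ldots$. When the threshold
$\theta$ is finite, $Y$ will equal $B_i$ exactly for $i\geq\theta$. The
test will force an opposing numbering to devote separate indices to $Y$
and to each $B_i$. At a true node of full length, all the indices for
$Y$ can then be discarded without changing the range. They cannot be
recovered computably, since that would bound the thresholds.

\begin{proof}[Proof of Theorem \ref{thm:min}]
We build a new family $\A$, which will have a minimal numbering if and
only if $n\in S$. This time each live marker is held by a single member.
A member consists of the core together with the live markers it holds,
and the last marker issued to it is its \emph{newest} marker.

A block is opened with the single member $Y$, holding one new marker.
Whenever a node is visited, it does the following in each of its current
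blocks, just before it looks for a sweep to apply. It releases every
live marker that is not the newest marker of its holder. It then
creates the next member $B_i$, holding one new marker.

A $c$-sweep issues one new marker to $Y$, and one to each existing $B_i$
with $i\geq c$. Thus a swept member holds two live markers until the
next visit to the owner, when the older one is released if the block is
still current. Blocks are not changed in any other way.

Each node $\gamma$, of length $e$, \emph{assigns} numbers $j$ to members
of blocks subject to $\gamma$. These assignments are never cancelled.
Just before running its test at stage $s$, the node considers each
$j\leq s$ that it has not yet assigned. If $\eta_{e,s}(j)$ contains the
newest marker of some member of a block subject to $\gamma$, then $j$ is
assigned to the holder of the least such marker. The test is passed if
all of the following hold.
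\begin{enumerate}
\item[(T1)] Every $j\leq\ell_\gamma$ for which $\eta_{e,s}(j)$ contains
the tag of a block subject to $\gamma$ has been assigned.
\item[(T2)] Every existing member of every block subject to $\gamma$ has
had some $j$ assigned to it.
\item[(T3)] Whenever $j$ has been assigned to a member $A$, the set
$\eta_{e,s}(j)$ contains the newest marker of $A$, and contains no live
marker held by another member.
\end{enumerate}
This completes the construction.

A member that receives infinitely many markers loses all of them to the
core, and so equals $X$. Any other member contains a permanent marker,
namely the last one it receives, and no other member contains that
marker. With Lemma \ref{lemma:tree}(1), this gives the following
description of a block with threshold $\theta$.
\begin{itemize}
\item If $\theta=\infty$, then every $B_i$ contains a permanent marker.
Hence the members are pairwise distinct as sets.
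\item If $\theta<\infty$, then $Y=X$, and $B_i=X$ if and only if
$i\geq\theta$. For $i<\theta$ we have $B_i=X\cup\{m_i\}$, where
$m_0,\ldots,m_{\theta-1}$ are the permanent markers of the block.
\end{itemize}

\begin{lemma}
\label{lemma:testM}
Let $\eta_e$ be a numbering of $\A$, and let $\gamma$ be the true node
of length $e$. Then $\gamma^\frown\infty$ is a true node. Every $j$ for
which $\eta_e(j)$ belongs to a block subject to $\gamma$ is eventually
assigned by $\gamma$, and every member of such a block has some $j$
assigned to it. If $\gamma$ assigns $j$ to $A$, then $\eta_e(j)=A$.
\end{lemma}
\begin{proof}
We first observe that once $j$ has been assigned to $A$, the
approximation to $\eta_e(j)$ always contains a live marker held by $A$.
It contains the newest marker of $A$ at the time of the assignment, and
again each time the test is passed. The block of $A$ can change only
during a visit to its owner, which occurs at most once after each
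passing of the test. During that visit, the marker which was newest at
the time of the test is not released.

Suppose that the test is passed only finitely often. Then eventually
there are finitely many blocks subject to $\gamma$, with finitely many
members, and none of them changes again. All their remaining live
markers are permanent. By the observation, if $j$ is assigned to $A$,
then $\eta_e(j)$ contains a permanent marker of $A$. So $A$ is the only
member equal to $\eta_e(j)$.

The second clause of (T3) therefore holds from then on. The first
clause eventually holds for the finitely many $j$ assigned before the
blocks stopped changing, and it holds automatically for those assigned
afterwards. Furthermore, whenever $\eta_e(j)$ equals a member $A$ of one
of these blocks, it eventually shows the newest marker of $A$, so that
$j$ is assigned, necessarily to $A$. Since $\ell_\gamma$ is now fixed
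and $\eta_e$ has range $\A$, conditions (T1) and (T2) eventually hold as
well. The test is then passed again, a contradiction.

So $\gamma^\frown\infty$ is true, and (T1) and (T2) give the two
statements about the existence of assignments. Finally, let $j$ be
assigned to $A$. Then $\eta_e(j)$ contains a marker of the block of $A$,
and so equals some member of that block. If $A$ receives a last marker,
then $\eta_e(j)$ contains it, by (T3), and hence equals $A$. Otherwise
$A=X$. In this case every permanent marker of the block is held by
another member, so by (T3) none of them lies in $\eta_e(j)$. Thus
$\eta_e(j)=X$ as well.
\end{proof}

Suppose first that $n\notin S$, and let $\eta_e$ be any computable
numbering of $\A$. Let $\gamma$ be the true node of length $e$. Choose a
full $a>e$, and let $\alpha$ be the true node of length $a$. The lasting
blocks of $\alpha$ are subject to $\gamma$. Let $J$ be the set of all
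$j$ that $\gamma$ does not assign to the member $Y$ of one of these
blocks. Then $J$ is computable: given $j$, we find the block of
$\eta_e(j)$, and if it is a lasting block of $\alpha$, we wait for $j$ to
be assigned.

Every set in $\A$ has an $\eta_e$-index in $J$. Indeed, the only sets in
question are the members $Y$ of the lasting blocks of $\alpha$. Each of
these equals some $B_i$, because the threshold is finite, and a number
assigned to that $B_i$ lies in $J$. So composing $\eta_e$ with a
computable enumeration of $J$ gives a numbering $\eta\leq\eta_e$ of
$\A$.

If $\eta_e\leq\eta$, then we can proceed as follows on input $b$. Find a
$j$ assigned to the member $Y$ of the $b$-th lasting block of $\alpha$,
and compute $j'\in J$ with $\eta_e(j')=\eta_e(j)$. Wait until $j'$ is
assigned. It must be assigned to some $B_i$ in the same block, and then
$B_i=Y$, so $c(a,b)\leq i$. This contradicts Lemma
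\ref{lemma:normal}(3). Hence $\eta_e$ is not minimal.

Now suppose that $n\in S$. We define a numbering $\nu$ which has one
index for each member of each block that is not special. For each
special block, it instead has one index for the core $X$, and one index
for $X\cup\{m\}$ for each marker $m$ of that block. By Lemma
\ref{lemma:tree}(2) and our description of the blocks of finite
threshold, $\nu$ is a computable numbering of $\A$. Two distinct indices
for a special block name the same set if and only if each of them is
either the index for $X$ or the index for a marker that is eventually
released. This is a c.e.\ condition.

To see that $\nu$ is minimal, let $\eta_e=\nu\circ f$ be a numbering of
$\A$, with $f$ computable, and let $\gamma$ be the true node of length
$e$. Let $D$ be the set of blocks of finite threshold that are neither
special nor subject to $\gamma$. It is finite, by Lemmas
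\ref{lemma:testM} and \ref{lemma:tree}(3). Given a $\nu$-index $i$, we
compute an $\eta_e$-index of $\nu(i)$ according to the block for which
$i$ was introduced.
\begin{enumerate}
\item If the block is special, search for a $j$ such that $f(j)=i$ or
such that $i$ and $f(j)$ are indices for this block satisfying the c.e.\
condition above. One exists because $\eta_e$ has range $\A$.
\item If the block is not special and is subject to $\gamma$, wait for
$\gamma$ to assign some $j$ to the member named by $i$. This succeeds,
and is correct, by Lemma \ref{lemma:testM}.
\item If the block lies in $D$, use finitely much information: its
threshold $\theta$, and $\eta_e$-indices for $X$ and for
$B_0,\ldots,B_{\theta-1}$.
\item Otherwise the block has threshold $\infty$, so $i$ is the only
$\nu$-index of $\nu(i)$. Search for a $j$ with $f(j)=i$.
\end{enumerate}
These four cases can be distinguished computably, so $\nu\leq\eta_e$.
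Together with Proposition \ref{prop:upper}, this completes the proof of
Theorem \ref{thm:min}.
\end{proof}

\section{Consequences and Questions}
\label{sec:conc}

Theorems \ref{thm:princ} and \ref{thm:min} account for the gap between
the necessary and the sufficient conditions recalled in Section
\ref{sec:intro}. Lachlan's closure condition is $\Pi^0_5$, while being
a weak retract and having a positive computable numbering are
$\Sigma^0_5$. Since a $\Sigma^0_6$-complete set is not $\Pi^0_6$, no
Boolean combination of conditions at these levels can characterize the
families with a principal numbering, or those with a minimal numbering.
By Theorem \ref{thm:least}, on the other hand, such a combination does
characterize the families with a least numbering.

The theorems also apply to enumerations of classes of structures up to
isomorphism, as studied by Goncharov and Knight in \cite{GK02}. An
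\emph{enumeration} of a class $K$ of algebraic fields is a uniformly
computable sequence of fields representing exactly the isomorphism types
in $K$. Say that $(E_i)$ is reducible to $(E'_i)$ if
$E_i\cong E'_{f(i)}$ for all $i$, for some computable $f$, and define
principal and minimal enumerations as in Definition \ref{defn:main}.

\begin{corollary}
For classes of algebraic extensions of $\Q$, each given by an
enumeration, having a principal enumeration and having a minimal
enumeration are both $\Sigma^0_6$-complete properties.
\end{corollary}
\begin{proof}
Hirschfeldt, Kramer, Miller, and Shlapentokh showed in \cite{HKMS15}
that being a computable algebraic field, and being a pair of isomorphic
computable algebraic fields, are $\Pi^0_2$ properties of indices. The
count of quantifiers in Proposition \ref{prop:upper} therefore applies.

For hardness, let $p_x$ be the $x$-th prime. From an enumeration of a
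set $A$ we can build a computable copy of
$E_A=\Q(\sqrt{p_x}:x\in A)$. From any computable copy of $E_A$ we can
enumerate $A$, since $p_x$ is a square in $E_A$ exactly when $x\in A$.
Thus the enumerations of $\{E_A:A\in\A\}$ and the computable numberings
of $\A$ correspond to each other, and the correspondence preserves and
reflects reducibility. Now apply Theorems \ref{thm:princ} and
\ref{thm:min}.
\end{proof}

Two questions remain. The first is whether the bound in Theorem
\ref{thm:least} is exact, that is, whether $\Least$ is complete for
differences of $\Sigma^0_5$ sets. The second concerns families of
finite sets. Both of our constructions depend on infinite cores, whose
membership in the family, or equality with other members, encodes a
$\Sigma^0_3$ fact. For families of finite sets, the relation
$\A_i\subseteq\A_e$ is only $\Pi^0_3$, so the upper bounds of
Proposition \ref{prop:upper} fall to $\Sigma^0_5$. We do not know the
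exact complexity of either property for such families.

\end{document}
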